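# Power-Law Thresholds for Magnetic Inhibition in Non-resistive Magnetohydrodynamic Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible viscous non-resistive magnetohydrodynamic (MHD) equations on $\mathbb T^3$ near a constant magnetic field $m\omega$, where $\omega$ is Diophantine with exponent $\tau$. The known global existence theorems for large perturbations require an intensity $m$ that is exponentially large in terms of the perturbation. We show that a power suffices. For $s>\tau+2$, every mean-zero perturbation of size $cm^{1/(2\tau+4)}$ in $H^s$ generates a global, decaying solution. For smoother data we allow the size $m^\gamma$ with any $\gamma<(\tau+2)/(2\tau+2)$, and hence any $\gamma<2/3$ for almost every direction. No frozen condition or symmetry is imposed on the data.

*Keywords:* non-resistive MHD; large initial data; Diophantine condition; normal forms; null structure.

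## 1. Introduction

A viscous, incompressible, perfectly conducting fluid is governed, in suitable units, by
$$
\begin{cases}
v_t+v\cdot\nabla v+\nabla p-\nu\Delta v=M\cdot\nabla M,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\operatorname{div}v=\operatorname{div}M=0 .
\end{cases}\tag{1.1}
$$
Here $v$ is the velocity, $M$ the magnetic field, $p$ the total pressure and $\nu>0$ the viscosity. We ask how large a perturbation of the rest state $(0,m\omega)$ may be, in terms of the intensity $m$, if the solution is to remain smooth for all time.

For ideal fluids in the whole space, Bardos–Sulem–Sulem [2] showed that a localized perturbation may be a small multiple of $m$. Their proof uses the separation of counter-propagating Alfvén waves, which does not occur in a periodic box. For (1.1) in two dimensions, large perturbations were treated by Zhang [16] in the plane and, under a symmetry assumption, by Jiang–Jiang [7] on the torus. In three dimensions most results concern small perturbations; see [1] for $\mathbb R^3$ and [12] for symmetric data on $\mathbb T^3$.

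Chen–Zhang–Zhou [4] replaced symmetry on $\mathbb T^3$ by the Diophantine condition
$$
|\omega\cdot k|\geqslant c_\omega|k|^{-\tau}\quad\text{for all }k\in\mathbb Z^3\setminus\{0\},\tag{1.2}
$$
where $c_\omega>0$ and $\tau\geqslant2$. Almost every $\omega$ satisfies it for every $\tau>2$. They proved stability for small data in $H^{4\tau+7}$. The Sobolev index was lowered to $s>3\tau+3$ by Xie–Jiu–Liu [15], and to integers $s>2\tau+9/2$ by Bie–Fang–Zhou [3].

The work closest to ours is that of Jiang–Jiang [8], who obtained large solutions under (1.2) with $\tau=3$. They assume the frozen condition $M^0\circ\zeta^0=m\,\omega\cdot\nabla\zeta^0$ for a volume-preserving map $\zeta^0\in H^{18}$, and they take $v^0\in H^{17}$. They also require $m\gtrsim\mathcal E^0_He^{c\vartheta}$, where $\mathcal E_H^0$ is a high-order initial energy and $\vartheta$ dominates the fourth power of the $H^6$-norm of the perturbation. That norm is therefore $O((\log m)^{1/4})$. Zhao [17] reduced the regularity to $H^{13}\times H^{12}$, under a condition on $m$ of the same exponential form.

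We replace these conditions by power laws. For $\tau=3$ the comparison is as follows.

| Result | Regularity of $v^0$ | Frozen condition | Size of the perturbation |
|---|---|---|---|
| [8] | $H^{17}$ | assumed | $O((\log m)^{1/4})$ in $H^6$ |
| [17] | $H^{12}$ | assumed | exponential condition on $m$ |
| [3] | $H^{11}$ | not assumed | small |
| Theorem 2.1 | $H^s$, $s>5$ | not assumed | $cm^{1/10}$ |
| Theorem 2.2 | $H^S$, $S$ large | not assumed | $m^\gamma$, any $\gamma<5/8$ |

The exponential in [8, 17] comes from Gronwall's lemma. We avoid it by using the oscillation of Alfvén waves at low frequencies and the viscosity at high frequencies.

Several of our tools come from earlier work. We use normal forms [14], in the form of modified energies [6], and Rüssmann's summation of small divisors [13]. Liss [10] exploited Diophantine Alfvén oscillations near Couette flow, and the mode-by-mode estimate of $\int\|\nabla v\|_{L^\infty}dt$ follows [3]. In Section 4 we use the Lagrangian formulation of [8], the displacement variable of Frieman–Rotenberg [5], and space-time weights of Klainerman–Machedon type [9].

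Section 2 states the two theorems. They are proved in Sections 3 and 4.

## 2. Main results

### 2.1. Reformulation

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure. Dividing $v$ and $M$ by $\nu$ and rescaling time, we may take $\nu=1$. With $M=m\omega+b$ and $\partial_\omega=\omega\cdot\nabla$, the problem becomes
$$
\begin{cases}
v_t-\Delta v-m\partial_\omega b=f:=P(b\cdot\nabla b-v\cdot\nabla v),\\
b_t-m\partial_\omega v=g:=b\cdot\nabla v-v\cdot\nabla b,\\
(v,b)|_{t=0}=(v^0,b^0),
\end{cases}\tag{2.1}
$$
where $P$ is the Leray projector. We write $Z=(v,b)$. The vector $\omega$ always satisfies (1.2), and it need not have length one.

### 2.2. Notations

(1) We denote Fourier coefficients by $\hat\varphi(k)$, and put $\sigma_k=\omega\cdot k$, $\langle k\rangle=\max\{1,|k|\}$, $\Lambda=(-\Delta)^{1/2}$ and $Q=I-P$. The sharp frequency cutoffs are $\Pi_{\leqslant L}$ and $\Pi_{>L}$. Repeated component indices are summed.

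(2) We use the norms
$$\|\varphi\|_r^2=\sum_k\langle k\rangle^{2r}|\hat\varphi(k)|^2,\qquad|\varphi|_r=\sum_k\langle k\rangle^r|\hat\varphi(k)|.$$
The inner product of $H^r$ is $(\cdot,\cdot)_r$. The space $H^r_\sigma$ consists of the real divergence-free fields in $H^r$ with mean zero, and we use the same symbol for pairs of such fields.

(3) Constants in $\lesssim$ and $O(\cdot)$ may depend on $\omega$, $\tau$ and the fixed exponents. They never depend on $m$, the time or the data.

We use the classical local theory given by the energy method. For $s>5/2$ and $Z^0\in H^s_\sigma$, problem (2.1) has a unique local solution in $C([0,T];H^s_\sigma)$. It continues, with any additional Sobolev regularity of the data, as long as $\int\|\nabla Z\|_{L^\infty}dt$ is finite.

### 2.3. Existence of large perturbation solutions

**Theorem 2.1.** *Let $s>\tau+2$. There is $c_0\in(0,1]$ such that, if $m\geqslant1$, $Z^0\in H^s_\sigma$ and*
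$$\|Z^0\|_s\leqslant c_0\,m^{1/(2\tau+4)},\tag{2.2}$$
*then (2.1) has a unique global solution $Z\in C([0,\infty);H^s_\sigma)$. For $t\geqslant0$ and $0\leqslant r\leqslant s$,*
$$\|Z(t)\|_s^2+2\int_0^t\|v\|_{s+1}^2\,dt'\leqslant2\|Z^0\|_s^2,\tag{2.3}$$
$$\|Z(t)\|_r\lesssim\|Z^0\|_s(1+t)^{-(s-r)/(2\tau+2)}.\tag{2.4}$$

**Remark 2.1.** For large $m$, the Eulerian data corresponding to [8, Theorem 2.1] satisfy (2.2) with $\tau=3$ and $s=6$. The top-order bound (2.3) contains no exponential factor. For $m=1$, the theorem lowers the small-data regularity of [3] from $s>2\tau+9/2$ to $s>\tau+2$.

The proof splits frequencies at $L\approx m^{1/(\tau+2)}$. Below $L$, a normal form removes the cubic terms in the $H^s$ energy identity. Above $L$, viscosity controls every interaction except the stretching and transport of $b$ by the low modes of $v$. A second correction of the energy removes that interaction.

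### 2.4. Larger perturbations of higher regularity

Our main result is the following.

**Theorem 2.2.** *Let $r\geqslant1$ be an integer and let*
$$0<\gamma<\frac{\tau+2}{2\tau+2}.$$
*There are $S$ and $m_0$ such that, if $m\geqslant m_0$, $Z^0\in H^S_\sigma$ and*
$$\|Z^0\|_S\leqslant m^\gamma,\tag{2.5}$$
*then (2.1) has a unique global solution $Z\in C([0,\infty);H^S_\sigma)$. Moreover,*
$$\|Z(t)\|_r\lesssim\|Z^0\|_Se^{-t/8}+m^{-r}(1+t)^{-r}.\tag{2.6}$$

**Remark 2.2.** The value $\gamma=1/2$ is admissible for every Diophantine $\omega$. Every $\gamma<2/3$ is admissible for almost every $\omega$.

**Remark 2.3.** We do not claim that the exponents are optimal. Assertion 1.3 of [8], read literally, asks for perturbations of size $cm$. We do not prove this linear law.

The exponent arises as follows. After rescaling, the background field is $\omega$, the viscosity is $\varepsilon=1/m$, and the perturbation has size $\delta$. The solenoidal part of the Lagrangian displacement solves a wave equation whose inviscid nonlinearity is cubic. Its resonant terms do no work, so a normal form controls the frequencies up to $N$ when $\delta N^\tau\ll1$ and $\delta^3N^{\tau-2}\ll\varepsilon$. At frequencies above $N$, the linearized operator has a null structure, and viscosity dominates once $\delta^2\ll\varepsilon N^2$. For $\varepsilon=N^{-2\tau-2}$, all three conditions reduce to $\delta\ll N^{-\tau}$.

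## 3. Proof of Theorem 2.1

Put $R=\|Z^0\|_s$, which we may assume positive, and $R_1=R+R^2$. Define $L$ by $(4L)^{\tau+2}=c_\omega m$. By (2.2),
$$L\gtrsim1,\qquad R/m\leqslant c_0,\qquad R_1/L\lesssim c_0,\qquad(1+R)L\lesssim m.\tag{3.1}$$
We consider a smooth solution on $[0,T]$ under the a priori assumption
$$\|Z(t)\|_s^2+2\int_0^t\|v\|_{s+1}^2\,dt'\leqslant4R^2 ,\tag{3.2}$$
and we take $c_0$ sufficiently small.

### 3.1. Energy estimates

**Lemma 3.1.** *If $\varphi$ has mean zero and $r'>r+\tau$, then*
$$\|\varphi\|_r\lesssim\|\partial_\omega\varphi\|_{r+\tau},\qquad|\varphi|_r\lesssim\|\partial_\omega\varphi\|_{r'},\qquad\|\varphi\otimes\varphi\|_0\lesssim\|\partial_\omega\varphi\|_{-1}\|\varphi\|_s .$$

*Proof.* The first bound is (1.2). The numbers $\sigma_k$ with $|k|\leqslant n$, including $\sigma_0=0$, are $c_\omega(2n)^{-\tau}$-separated. Hence $\sum_{0<|k|\leqslant n}\sigma_k^{-2}\lesssim n^{2\tau}$, as in [13]. The Cauchy–Schwarz inequality on dyadic shells gives the second bound. Placing the factor of lower frequency in $\ell^1$ gives $\|\varphi\otimes\varphi\|_0\lesssim|\varphi|_{-s}\|\varphi\|_s$, and the third bound follows. $\square$

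**Lemma 3.2.** *We have*
$$\int_0^T|Z|_1^2\,dt\lesssim R^2,\qquad\int_0^T\big(|\Pi_{\leqslant4L}v|_2+L|\Pi_{>L}v|_1\big)\,dt\lesssim R_1 .$$

*Proof.* (1) For any $r$, (2.1) gives
$$\|\partial_\omega b\|_r^2=\|\partial_\omega v\|_r^2+\frac1m\Big(\frac{d}{dt}(v,\partial_\omega b)_r-(\Delta v+f,\partial_\omega b)_r+(\partial_\omega v,g)_r\Big).\tag{3.3}$$
Since $f$ and $g$ have divergence form, $\|(f,g)\|_{s-1}\lesssim|Z|_0\|Z\|_s$. Taking $r=s-1$, we get
$$\int_0^T\|\partial_\omega b\|_{s-1}^2\,dt\lesssim R^2+(R/m)^2\int_0^T|Z|_0^2\,dt .$$
By Lemma 3.1, $|Z|_1\lesssim\|v\|_{s+1}+\|\partial_\omega b\|_{s-1}$. Absorbing the last integral proves the first estimate.

(2) Fix $k\neq0$ and put $\kappa=|k|^2$, $\alpha=m\sigma_k$. Let $G''+\kappa G'+\alpha^2G=0$, with $G(0)=0$ and $G'(0)=1$. The linear solution has velocity $G'\hat v^0(k)+i\alpha G\hat b^0(k)$.

If $\kappa<2|\alpha|$, which holds whenever $|k|\leqslant4L$, then $|G'|+|\alpha G|\lesssim(1+\kappa t)e^{-\kappa t/2}$. If $\kappa\geqslant2|\alpha|$, then $G$ is nonnegative and unimodal, and $G'+\kappa G\leqslant1$. In that case $\int_0^\infty G=\alpha^{-2}$ and $\int_0^\infty|G'|\leqslant2/\kappa$. Duhamel's formula yields
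$$\int_0^T|\hat v(k)|\,dt\lesssim\frac{A_k}{|k|^2}+\mathbf 1_{|k|>4L}\frac{B_k}{m|\sigma_k|},\tag{3.4}$$
where
$$A_k=|\hat Z^0(k)|+\int_0^T|(\hat f,\hat g)(k)|\,dt,\qquad B_k=|\hat b^0(k)|+\int_0^T|\hat g(k)|\,dt .$$
By part (1), $\sum A_k\lesssim R_1$. Also $\|g\|_{s-1}\lesssim|v|_0\|b\|_s+|b|_0\|v\|_s$, so Lemma 3.1 gives
$$\sum_{k\ne0}\frac{|k|B_k}{|\sigma_k|}\lesssim R+\int_0^T\|g\|_{s-1}\,dt\lesssim R_1+R\int_0^T|v|_1\,dt .$$
Summing (3.4) with weight $|k|$ and absorbing, we find $\int_0^T|v|_1\,dt\lesssim R_1$. The sum in the last display is therefore $O((1+R)R_1)$. The second estimate now follows from (3.4) and (3.1). $\square$

**Lemma 3.3.** *There is a cubic form $\mathcal C(Z)$ with $|\mathcal C|\lesssim L^{-1}\|Z\|_s^3$ such that*
$$\frac d{dt}\Big(\frac12\|Z\|_s^2-\mathcal C\Big)+\|v\|_{s+1}^2\lesssim\mathcal E,$$
*where*
$$
\begin{aligned}
\mathcal E={}&L^{-1}|Z|_1\big(\|v\|_{s+1}\|Z\|_s+|Z|_1\|Z\|_s^2+\|v\|_{s+1}^2\big)\\
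&+\big(|\Pi_{>L}v|_1+L^{-1}|\Pi_{\leqslant4L}v|_2\big)\|Z\|_s^2 .
\end{aligned}
$$

*Proof.* The $H^s$ energy identity has right-hand side $\mathcal T=(f,v)_s+(g,b)_s$. With $z^\pm=v\pm b$, symmetrization gives
$$\mathcal T=-\frac i4\sum_\pm\sum_{k_1+k_2+k_3=0}\big(|k_3|^{2s}-|k_2|^{2s}\big)\big(\hat z^\mp(k_1)\cdot k_2\big)\big(\hat z^\pm(k_2)\cdot\hat z^\pm(k_3)\big).\tag{3.5}$$
Let $k_{\min}$ and $k_{\max}$ be the smallest and largest of the $|k_i|$. Since $\hat z^\mp(k_1)\cdot k_2=-\hat z^\mp(k_1)\cdot k_3$, the symbol is $O(k_{\min}k_{\max}^{2s})$. We estimate such forms by placing the factor of lowest frequency in $|\cdot|_1$ and the other two in $\|\cdot\|_s$.

For a cubic form, the superscripts $\flat$ and $\sharp$ denote the parts with $k_{\max}\leqslant4L$ and $k_{\max}>4L$. Let $\mathcal D$ denote differentiation along the flow $v_t=m\partial_\omega b$, $b_t=m\partial_\omega v$. It commutes with this splitting.

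(1) *Low frequencies.* The operator $\mathcal D$ multiplies each monomial of (3.5) by $\mp2im\sigma_{k_1}\ne0$. Hence $\mathcal T^\flat=\mathcal D\mathcal C_0$ for a real form $\mathcal C_0=\mathcal C_0^\flat$ with symbol $O(m^{-1}L^\tau k_{\min}k_{\max}^{2s})$. Note that $m^{-1}L^\tau\approx L^{-2}$.

(2) *High frequencies.* The form $\mathcal T$ contains only monomials of types $vvv$ and $vbb$. In $\mathcal T^\sharp$, those with a factor $\hat v(k)$, $|k|>k_{\max}/4$, contribute $O(L^{-1}|Z|_1\|v\|_{s+1}\|Z\|_s)$. Among the others, those with $|k|>L$ contribute $O(|\Pi_{>L}v|_1\|b\|_s^2)$. With $\bar v=\Pi_{\leqslant L}v$, what remains is the $\sharp$ part of
$$(b\cdot\nabla\bar v-\bar v\cdot\nabla b,b)_s+(b\cdot\nabla b,\bar v)_s.\tag{3.6}$$
Define a form, symmetric in $X$ and $Y$, by
$$\mathcal Q(a;X,Y)=\frac12\int(\partial_ia_j+\partial_ja_i)\big(\Lambda^sX_i\,\Lambda^sY_j-s\,\partial_i\Lambda^{s-1}X\cdot\partial_j\Lambda^{s-1}Y\big)dx .$$
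Symmetrize the transport term of (3.6) as in (3.5), and expand to first order in the frequency $k$ of $\bar v$. The $\sharp$ part of (3.6) then equals $\mathcal Q^\sharp(\bar v;b,b)$, up to a form with symbol $O(|k|^2k_{\max}^{2s-1})$. Thus
$$\mathcal T^\sharp=\mathcal Q^\sharp(\bar v;b,b)+O(\mathcal E).$$

Put $a=m^{-1}\partial_\omega^{-1}\Pi_{\leqslant L}b$ and $\mathcal C_1=\mathcal Q(a;v,v)+\mathcal Q(a;b,b)$. The symbol of $\mathcal C_1$ is also $O(L^{-2}k_{\min}k_{\max}^{2s})$. Integration by parts gives
$$\mathcal D\mathcal C_1=\mathcal Q(\bar v;b,b)+\mathcal Q(\bar v;v,v)-2\mathcal Q(\Pi_{\leqslant L}b;v,b).$$
The $\sharp$ parts of the last two terms contain a factor $v$ at frequency above $k_{\max}/4$, so they are $O(\mathcal E)$. Therefore
$$\mathcal C:=\mathcal C_1+(\mathcal C_0-\mathcal C_1^\flat)$$
satisfies $\mathcal D\mathcal C=\mathcal T+O(\mathcal E)$ and has the stated size.

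(3) *The remainder $d\mathcal C/dt-\mathcal D\mathcal C$.* In these terms one factor is replaced by $\Delta v$, $f$ or $g$. In $\mathcal C_0-\mathcal C_1^\flat$ all frequencies are at most $4L$. With $\Pi=\Pi_{\leqslant4L}$, we have
$$
\begin{gathered}
|\Pi\Delta v|_1\lesssim L|\Pi v|_2,\qquad\|\Pi\Delta v\|_s\lesssim L\|v\|_{s+1},\\
|\Pi(f,g)|_1\lesssim L|Z|_1^2,\qquad\|\Pi(f,g)\|_s\lesssim L|Z|_1\|Z\|_s .
\end{gathered}
$$
These contributions are thus $O(\mathcal E)$. So is the term of $d\mathcal C_1/dt$ in which $g$ enters through $a$.

It remains to bound $2\mathcal Q(a;\Delta v+f,v)+2\mathcal Q(a;g,b)$. After one integration by parts, the viscous term is $O(|a|_2\|v\|_{s+1}^2)$. Let $\mathbf D=(\Lambda^s,\nabla\Lambda^{s-1})$. The standard commutator and pressure estimates give
$$\|\mathbf Df-b\cdot\nabla\mathbf Db+v\cdot\nabla\mathbf Dv\|_0+\|\mathbf Dg-b\cdot\nabla\mathbf Dv+v\cdot\nabla\mathbf Db\|_0\lesssim|Z|_1\|Z\|_s .$$
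By the symmetry of $\mathcal Q$, the leading terms combine into derivatives along $b$ and $v$ of quadratic expressions in $\mathbf DZ$. Integrating by parts, we bound the nonlinear contribution by $|a|_2|Z|_1\|Z\|_s^2$. Since $|a|_2\lesssim L^{-1}|b|_1$, both bounds are $O(\mathcal E)$. $\square$

### 3.2. Stability and decay

By Lemma 3.2 and (3.2), $\int_0^T\mathcal E\,dt\lesssim R^2R_1/L$. Lemma 3.3 and (3.1) then give
$$\|Z(t)\|_s^2+2\int_0^t\|v\|_{s+1}^2\,dt'\leqslant R^2(1+Cc_0)\leqslant2R^2.$$
This improves (3.2). By continuity, the solution is global and satisfies (2.3).

For the decay, Lemma 3.1 gives $\|(f,g)\|_{-1}\lesssim R(\|v\|_0+\|\partial_\omega b\|_{-1})$. Combine the identity $\frac d{dt}\|Z\|_0^2=-2\|v\|_1^2$ with (3.3) for $r=-1$. For a small $c>0$, the quantity $E_0=\|Z\|_0^2-cm^{-1}(v,\partial_\omega b)_{-1}$ is comparable to $\|Z\|_0^2$, and
$$-E_0'\gtrsim\|v\|_1^2+\|\partial_\omega b\|_{-1}^2\gtrsim\|Z\|_{-1-\tau}^2\gtrsim E_0\,(E_0/R^2)^{(\tau+1)/s}.$$
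Hence $E_0\lesssim R^2(1+t)^{-s/(\tau+1)}$, and interpolation with (2.3) gives (2.4).

For general data, we apply these estimates to $\Pi_{\leqslant n}Z^0$ and let $n\to\infty$, using the $L^2$ stability of Lipschitz solutions. This proves Theorem 2.1. $\square$

## 4. Proof of Theorem 2.2

### 4.1. Lagrangian coordinates and a priori assumptions

For our data the frozen condition holds automatically. This is a form of the classical KAM theorem on straightening vector fields (see [11]), and it also follows from Theorem 2.1.

**Lemma 4.1.** *Let $n\geqslant2$ be an integer and $S>n+2\tau+4$. If $\beta\in H^S_\sigma$ is small enough, there is a volume-preserving diffeomorphism $\zeta^0=\mathrm{id}+\eta^0$, with $\eta^0$ of mean zero, such that*
$$\partial_\omega\zeta^0=\omega+\beta\circ\zeta^0,\qquad\|\eta^0\|_{C^n}\lesssim\|\beta\|_S.$$

*Proof.* Solve (2.1) with $m=1$ and data $(0,\beta)$. By (2.4), $\int_0^\infty\|v\|_{C^n}dt\lesssim\|\beta\|_S$ and $b\to0$ uniformly. So the flow $X(t)$ of $v$ converges in $C^n$ to a volume-preserving diffeomorphism $X_\infty$, with $\|X_\infty-\mathrm{id}\|_{C^n}\lesssim\|\beta\|_S$. The induction equation gives $\omega+b\circ X=(\omega+\beta)\cdot\nabla X$. Hence $\omega=(\omega+\beta)\cdot\nabla X_\infty$. Take $\zeta^0(y)=X_\infty^{-1}(y+y_0)$, with $y_0$ chosen so that $\eta^0$ has mean zero. $\square$

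Fix $\vartheta\in(0,1/4]$ with $\gamma\leqslant(\tau+2-3\vartheta)/(2\tau+2)$, and set
$$
\begin{gathered}
\varepsilon=m^{-1}=N^{-2\tau-2},\qquad K=N^\vartheta,\qquad N_1=N/K,\qquad\delta=N^{-\tau}K^{-2},\\
h=\varepsilon N_1^2=K^2\delta^2,\qquad\lambda=\varepsilon/K.
\end{gathered}\tag{4.1}
$$
Then $\varepsilon^2\leqslant\lambda\leqslant\varepsilon\leqslant h\leqslant\delta$ and $\varepsilon\|Z^0\|_S\leqslant\delta/K$. We choose a large integer $s$, then $S>s+2\tau+7$, and finally $m_0$.

We call a quantity *negligible*, and denote it by $\varrho$, if it is $O(\varepsilon^{-C}K^{-cs})$ with $C,c>0$ independent of $s$. Multiplication by a power of $\varepsilon^{-1}$ independent of $s$ preserves this property. Only finitely many negligible quantities occur, and we take $s$ so large that all of them are $O(\varepsilon^{2r+1})$.

Apply Lemma 4.1 with $n=s+3$ and $\beta=\varepsilon b^0$. Let $\zeta=\mathrm{id}+\eta$ be the flow of $\varepsilon v(x,\varepsilon t)$ starting from $\zeta^0$. Then $\eta$ has mean zero, and
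$$(\eta_t,\partial_\omega\eta)(y,t)=\varepsilon Z(\zeta(y,t),\varepsilon t).\tag{4.2}$$
Put $\partial_\pm=\partial_t\pm\partial_\omega$ and $\Box=\partial_+\partial_-$, and from now on let $z^\pm=\partial_\pm\eta$. With $\mathcal A=(I+\nabla\eta)^{-\mathrm T}$, $\nabla_{\mathcal A}=\mathcal A\nabla$ and $\Delta_{\mathcal A}=\nabla_{\mathcal A}\cdot\nabla_{\mathcal A}$, the equations are
$$\Box\eta+\mathfrak p=\varepsilon\Delta_{\mathcal A}\eta_t,\qquad\mathfrak p=\nabla_{\mathcal A}q,\qquad\det(I+\nabla\eta)=1,\tag{4.3}$$
where $q$ is the rescaled pressure.

Let $\mu(k)=\min\{\langle k\rangle,N_1\}^s$, and define
$$\|\varphi\|_{\mu,j}^2=\sum_k\mu(k)^2\langle k\rangle^{2j}|\hat\varphi(k)|^2,\qquad\|\varphi\|_{K,n}^2=\sum_k(K+|k|)^{2n}|\hat\varphi(k)|^2,$$
$$U_j=\|(z^+,z^-)\|_{\mu,j},\qquad V_j=U_j+\|\eta\|_{\mu,j}.$$
The index $j$ in these norms always lies in a bounded range independent of $s$. On an interval of existence $[0,T]$ with $T\leqslant1/\lambda$, set
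$$[\![w]\!]^2=\sup_{[0,T]}\big(\|w\|_{K,s+1}^2+\|w_t\|_{K,s}^2\big)+\int_0^T\big(\|(w,w_t)\|_{K,s+1}^2+\|w_{tt}\|_{K,s-1}^2\big)dt .$$
With $\xi=\Pi_{>K}\eta$, our a priori assumptions are
$$\sup_{[0,T]}U_0\leqslant\delta,\qquad[\![\xi]\!]\leqslant\varepsilon^{-9}.\tag{4.4}$$

They imply $\|z^\pm\|_{s/2}\leqslant U_0+\varrho$. By Lemma 3.1,
$$|\eta|_{s/3}+|\eta_t|_{s/3}\lesssim\delta.\tag{4.5}$$
Moreover, $\|\Pi_{>N}(\eta,z^\pm)\|_{\mu,j}\lesssim K^{-s}N^j\varepsilon^{-9}$ is negligible. Thus $U_{j'}\lesssim N^{j'-j}U_j+\varrho$ for $j'\geqslant j$. Since $V_j\lesssim U_{j+\tau}$, (4.1) gives
$$\delta V_j\lesssim\delta U_{j+\tau}\lesssim K^{-2}U_j+\varrho,\qquad\delta^3V_{-1}\lesssim\delta^3U_{\tau-1}\lesssim K^{-2}\varepsilon U_1+\varrho.\tag{4.6}$$
The last inequality uses $\tau\geqslant2$.

### 4.2. Low-frequency estimates

A multilinear Fourier multiplier $B$ has *order $d$* if its symbol is
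$$O\Big(\langle k_i\rangle^d\prod_{i'\neq i}\langle k_{i'}\rangle^C\Big)$$
whenever $k_i$ is the largest input frequency. In that region the output frequency $k$ satisfies $\mu(k)\lesssim\mu(k_i)$ and $(\langle k\rangle/\langle k_i\rangle)^{\pm1}\lesssim\prod_{i'\ne i}\langle k_{i'}\rangle$. Young's inequality therefore gives
$$\|B(\varphi_1,\dots,\varphi_n)\|_{\mu,j}\lesssim\sum_i\|\varphi_i\|_{\mu,j+d}\prod_{i'\neq i}|\varphi_{i'}|_{C+|j|}.\tag{4.7}$$
Below, $C$ is always independent of $s$.

Let $\psi=P\eta$ and $\psi^\pm=\partial_\pm\psi$, and define
$$q_2=-\Delta^{-1}(\partial_i\psi^+_n\,\partial_n\psi^-_i),\qquad\mathcal N=P(\partial_iq_2\,\nabla\psi_i).$$

**Lemma 4.2.** *We have $\Box\psi-\varepsilon\Delta\psi_t=\mathcal N+\mathcal R$, where*
$$\|(Q\eta,Qz^\pm,\mathfrak p)\|_{\mu,j}\lesssim\delta V_j,\quad\|\mathcal N\|_{\mu,j}\lesssim\delta^2V_j,\quad\|\mathcal R\|_{\mu,j}\lesssim\delta^3V_j+\varepsilon\delta V_{j+2},\tag{4.8}$$
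$$|(Q\eta,Q\eta_t,\Box\eta)|_{s/4}\lesssim\delta^2,\qquad|\Box\psi|_{s/4}\lesssim\delta^3+\varepsilon\delta\lesssim h\delta.\tag{4.9}$$

*Proof.* By the determinant constraint, $\operatorname{div}\eta$ is a sum of quadratic and cubic monomials in $\nabla\eta$. Also, $\mathcal A-I$ is a polynomial in $\nabla\eta$ without constant term. The identity $(I+\nabla\eta)^{\mathrm T}\mathfrak p=\nabla q$ and the Eulerian equation for the pressure give
$$P\mathfrak p=-P(\mathfrak p_i\nabla\eta_i),\qquad Q\mathfrak p=-\nabla\Delta^{-1}\big[((\mathcal A-I)\nabla)\cdot\mathfrak p+\operatorname{tr}(\nabla_{\mathcal A}z^+\nabla_{\mathcal A}z^-)\big].$$
Every multilinear term here, and in $Q\eta=\nabla\Delta^{-1}\operatorname{div}\eta$, has order $0$. For $P\mathfrak p$ this follows from $P(\mathfrak p_i\nabla\eta_i)=-P(\eta_i\nabla\mathfrak p_i)$.

The algebra property of the norms $|\cdot|_n$, (4.5) and absorption give
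$$|(Q\eta,Qz^\pm,\mathfrak p)|_{s/4}\lesssim\delta^2,\qquad|\mathfrak p-\nabla q_2|_{s/4}\lesssim\delta^3 .$$
Then (4.7) and absorption give the first bound in (4.8), as well as $\|\mathfrak p-\nabla q_2\|_{\mu,j}\lesssim\delta^2V_j$. Applying $P$ to (4.3), we find
$$\mathcal R=P(\mathfrak p_i\nabla\eta_i-\partial_iq_2\nabla\psi_i)+\varepsilon P\operatorname{div}\big((\mathcal A^{\mathrm T}\mathcal A-I)\nabla\eta_t\big).$$
The viscous term has order $2$. The remaining bounds follow from (4.7) and the algebra property. $\square$

**Proposition 4.1.** *Under (4.4), $U_0(t)\lesssim U_0(0)e^{-\varepsilon t/8}+\varrho$ on $[0,T]$.*

*Proof.* (1) *The energy.* For $0<|k|\leqslant N$, put $\kappa_k=\varepsilon|k|^2$ and
$$e_k=|\hat\psi_t(k)|^2+\sigma_k^2|\hat\psi(k)|^2+\kappa_k\operatorname{Re}\big(\hat\psi_t(k)\cdot\overline{\hat\psi(k)}\big).$$
Since $\kappa_k\lesssim N^{-\tau}|\sigma_k|$, we have $e_k\approx|\hat\psi^+(k)|^2+|\hat\psi^-(k)|^2$. Let $E=\sum\mu^2e_k$ and $E_1=\sum\mu^2\kappa_ke_k\geqslant\varepsilon E$, with sums over $0<|k|\leqslant N$. By (4.6) and (4.8),
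$$U_0^2\lesssim E+\varrho,\qquad\varepsilon U_1^2\lesssim E_1+\varrho .$$
A direct computation gives
$$e_k'+\kappa_ke_k=\operatorname{Re}\big((\hat{\mathcal N}+\hat{\mathcal R})\cdot\overline{(2\hat\psi_t+\kappa_k\hat\psi)}\big)(k).$$
The terms with $\mathcal R$ sum to $O(\|\mathcal R\|_{\mu,-1}U_1)$. The pairing of $\mathcal N$ with $\kappa_k\hat\psi$ sums to $O(\varepsilon\delta^2V_1^2)$. By (4.6) and (4.8),
$$E'+E_1=I^++I^-+O(K^{-2}\varepsilon U_1^2+\varrho),\tag{4.10}$$
where
$$I^\pm=\operatorname{Re}\sum_{0<|k|\leqslant N}\mu(k)^2\hat{\mathcal N}(k)\cdot\overline{\hat\psi^\pm(k)}.$$

(2) *Resonances.* We treat $I^+$. The term $I^-$ is obtained by changing $\omega$ to $-\omega$. The expression $\mathcal N$ is trilinear of order $0$ in $(\psi,\psi^+,\psi^-)$. Let $k_1,k_2,k_3$ be the corresponding frequencies, and substitute
$$\hat\psi(k_1)=\frac{\hat\psi^+(k_1)-\hat\psi^-(k_1)}{2i\sigma_{k_1}}.$$
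We have $\partial_t\psi^\pm=\pm\partial_\omega\psi^\pm+\Box\psi$. Under the flow with $\Box\psi=0$, the monomials of $I^+$ containing $\hat\psi^+(k_1)$ oscillate with frequency $-2\sigma_{k_3}\neq0$. Those containing $\hat\psi^-(k_1)$ oscillate with frequency $-2\sigma_{k_1+k_3}$.

The only resonance is therefore $k_1=-k_3$, $k_2=k$. With $l=k_3\neq-k$, the corresponding term of $\hat{\mathcal N}(k)\cdot\overline{\hat\psi^+(k)}$ equals
$$-\frac{|k\cdot\hat\psi^-(l)|^2\,|l\cdot\hat\psi^+(k)|^2}{2i\sigma_l\,|k+l|^2}.$$
It is purely imaginary, so it does not contribute to $I^+$.

(3) *The normal form.* Divide each nonresonant monomial by $i$ times its frequency. Together with the substitution above, this produces the factors $(\sigma_{k_1}\sigma_{k_3})^{-1}$ and $(\sigma_{k_1}\sigma_{k_1+k_3})^{-1}$. Both have order $\tau$. This is immediate from (1.2), except for the second factor when $k_1$ is the largest frequency. In that case we use
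$$\frac1{\sigma_{k_1}\sigma_{k_1+k_3}}=\frac1{\sigma_{k_3}}\Big(\frac1{\sigma_{k_1}}-\frac1{\sigma_{k_1+k_3}}\Big).$$

We obtain a real quartic form $\mathcal C$. It is a sum of $\mu^2$-weighted pairings of $\Pi_{\leqslant N}\psi^\pm$ with trilinear expressions of order $\tau$ in $\psi^+$ and $\psi^-$. Hence
$$|\mathcal C|\lesssim\delta^2U_\tau U_0\lesssim\delta E+\varrho .$$
The difference $\mathcal C'-I^+-I^-$ consists of the terms of $\mathcal C$ with one factor replaced by $\Box\psi$. By (4.7) and (4.9), it is bounded by a constant times
$$\delta^2U_{\tau+1}\|\Box\psi\|_{\mu,-1}+\big(\delta^2\|\Box\psi\|_{\mu,\tau-1}+\delta^3U_{\tau-1}\big)U_1.\tag{4.11}$$
By (4.6) and (4.8), $\delta\|\Box\psi\|_{\mu,j-1}\lesssim N^j\varepsilon U_1+\varrho$ for $j=0$ and $j=\tau$. Since $\delta N^\tau=K^{-2}$, (4.11) is $O(K^{-2}\varepsilon U_1^2+\varrho)$.

For large $m$, (4.10) now gives $(E-\mathcal C)'+\frac\varepsilon4(E-\mathcal C)\lesssim\varrho$. Integration completes the proof. $\square$

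### 4.3. The linearized operator at high frequencies

Put $\bar\psi=\Pi_{\leqslant K}\psi$ and $\phi^0=\Pi_{\leqslant K}Q\eta$. Extend both from $[0,T]$ to $\mathbb R$ as $C^1$ functions of time, annihilated by $\Box$ outside $[0,T]$. Set
$$\phi^\pm=\pm\tfrac12\partial_\omega^{-1}\partial_\pm\bar\psi,\qquad\bar\eta=\bar\psi+\phi^0=\phi^++\phi^-+\phi^0,\qquad F=I+\nabla\bar\eta .$$
On $[0,T]$ we have $\eta=\bar\eta+\xi$.

We write $c=O_*(d)$ if, for every $n$,
$$\sum_k\langle k\rangle^\tau(1+|k|/K)^n\|\hat c(k,\cdot)\|_{L^\infty_t}\leqslant C_nd .$$
These norms are submultiplicative. Multiplication by such a function has norm $O(d)$ for each $\|\cdot\|_{K,n}$. The extension in time costs at most a factor $|\sigma_k|^{-1}$ in each mode. Hence (4.5) and (4.9) give
$$\phi^\pm,\ \phi^\pm_t=O_*(\delta),\qquad\partial_\mp\phi^\pm,\ \Box\bar\psi=O_*(h\delta),\qquad\phi^0,\ \phi^0_t,\ \Box\bar\eta=O_*(\delta^2).\tag{4.12}$$
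The same bounds hold for spatial derivatives of order at most five.

With $\bar{\mathcal A}=F^{-\mathrm T}$ and $\Gamma^\pm=F^{\mathrm T}\partial_\pm F$, define
$$
\begin{aligned}
\mathcal Pw&=F^{\mathrm T}\big(\Box(Fw)-(\Box F)w\big)=F^{\mathrm T}F\,\Box w+\Gamma^+\partial_-w+\Gamma^-\partial_+w,\\
\mathcal Lw&=\mathcal Pw-\varepsilon F^{\mathrm T}\Delta_{\bar{\mathcal A}}(Fw_t).
\end{aligned}
$$
The pairing of $\Gamma^\pm$ with $\partial_\mp$ is the null structure. By (4.12),
$$\|\mathcal Lw\|_{L^2(0,T;H^{s-1})}\lesssim[\![w]\!].\tag{4.13}$$

**Lemma 4.3.** *Let $\Pi=P\Pi_{>N_1}$. If $w=\Pi w$ and $[\![w]\!]<\infty$, then*
$$[\![w]\!]\lesssim\varepsilon^{-7}\big(\|w(0)\|_{s+1}+\|w_t(0)\|_s+\|\Pi\mathcal Lw\|_{L^2(0,T;H^{s-1})}\big).$$

The power of $\varepsilon$ here is independent of $s$, which is what allows (4.4) to close.

*Proof.* We compare $\mathcal L$ with $\mathcal L_0=\Box-\varepsilon\Delta\partial_t$. We conjugate both by $e^{-\lambda t}$, which replaces $\partial_t$ by $\partial_t+\lambda$, and call the results $\mathcal L^\lambda$ and $\mathcal L_0^\lambda$.

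(1) *The symbol.* At frequency $(l,\theta)\in\mathbb Z^3\times\mathbb R$, the symbol of $\mathcal L_0^\lambda$ is
$$D=\Theta^2+\kappa\Theta+\sigma_l^2,\qquad\Theta=\lambda+i\theta,\quad\kappa=\varepsilon|l|^2 .$$
Let
$$W_l(\theta)=(|\theta+\sigma_l|+h)(|\theta-\sigma_l|+h).$$
We claim that, for $|l|>N_1$,
$$\kappa|\Theta|+|\Theta^2+\sigma_l^2|+W_l\lesssim|D|,\qquad|\Theta|^2+|l|^2(1+|\Theta|)\lesssim\varepsilon^{-3}|D|.\tag{4.14}$$
Since $\operatorname{Re}(D/\Theta)\geqslant\kappa$, we have $\kappa|\Theta|\leqslant|D|$, and thus
$$|\theta^2-\sigma_l^2|\leqslant|\Theta^2+\sigma_l^2|\leqslant2|D| .$$
As $|\Theta|\geqslant\lambda\geqslant\varepsilon^2$, this proves everything except the bound on $W_l$.

Write $\operatorname{Re}D=\rho^2-\theta^2$, where $\rho^2=\sigma_l^2+\kappa\lambda+\lambda^2$. Using (1.2) for $|l|\leqslant N^2$ and the term $\kappa\lambda$ for $|l|>N^2$, we find $\rho^2\gtrsim N^{-4\tau}/K\geqslant h^2$. If $|\theta|<\rho/2$, then $|D|\geqslant3\rho^2/4$. Otherwise we use $|D|\geqslant\kappa|\theta|\geqslant h|\theta|$. In both cases $|D|\gtrsim h(|\theta|+|\sigma_l|+h)$, and (4.14) follows.

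(2) *Weighted spaces.* Let $Y_l$ and $Y_l'$ be the spaces of functions of $t$ whose Fourier transforms lie in $L^2(W_l\,d\theta)$ and $L^2(W_l^{-1}d\theta)$, respectively. They are dual to each other. With $n_l=|\sigma_l|+h$, the definition of $W_l$ gives
$$\|\varphi\|_{L^2}\lesssim(hn_l)^{-1/2}\|\varphi\|_{Y_l},\qquad\|(\partial_t\pm i\sigma_l)\varphi\|_{L^2}\lesssim(n_l/h)^{1/2}\|\varphi\|_{Y_l}.\tag{4.15}$$
We call an operator *small* from $Y$ to $Y'$ if its block from the mode $l$ to the mode $l+k$ maps $Y_l$ to $Y'_{l+k}$ with norm at most $K^{-1}a_k$, where
$$\sum_k(1+|k|/K)^sa_k\lesssim1 .$$
Smallness on $Y'$ is defined in the same way. Recall that $\delta h^{-1/2}=K^{-1}$.

Let $c(y,t)$ be a real coefficient. By Leibniz's rule, multiplication by $\hat c(k,\cdot)$ is bounded from the weight $(|\theta\pm\sigma_l|+h)^2$ to the weight $(|\theta\pm\sigma_{l+k}|+h)^2$. Interpolating between the two signs, and using duality, we see that its norms $Y_l\to Y_{l+k}$ and $Y_l'\to Y'_{l+k}$ are
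$$\lesssim\prod_\pm\Big(\|\hat c(k)\|_{L^\infty_t}+h^{-1}\|\widehat{\partial_\pm c}(k)\|_{L^\infty_t}\Big)^{1/2}.\tag{4.16}$$

Suppose that $c$ is an analytic function of $(\nabla\bar\eta,\nabla^2\bar\eta,\nabla^3\bar\eta)$ vanishing at the origin. Write $c=c^++c^-+c^0$, where $c^\pm$ is its linear part evaluated at $\phi^\pm$. By (4.12),
$$c^\pm,\ \partial_\pm c^\pm=O_*(\delta),\qquad\partial_\mp c^\pm=O_*(h\delta),\qquad c^0,\ \partial_\pm c^0=O_*(\delta^2).$$
For these pieces, (4.16) gives the factors $\delta h^{-1/2}$ and $\delta^2/h$. Thus *multiplication by $c$ is small on $Y'$*.

Next suppose that $c=O_*(h\delta)$ and $\hat c(0,t)=O(h\delta^2)$. Then *multiplication by $c$ is small from $Y$ to $Y'$*. Indeed, by (4.15) its block has norm
$$\lesssim h^{-1}(n_ln_{l+k})^{-1/2}\|\hat c(k)\|_{L^\infty_t},$$
and $n_ln_{l+k}\gtrsim h(h+|\sigma_k|)$.

(3) *The operator $\mathcal P-\Box$ is small from $Y$ to $Y'$.* The term $(F^{\mathrm T}F-I)\Box$ is small by step (2), since $\Box$ maps $Y_l$ to $Y_l'$. By (4.12),
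$$\Gamma^\pm=2\nabla\partial_\omega\phi^\pm+O_*(\delta^2).$$
The main part of $\Gamma^+$ has mean zero. Its $k$-th coefficient has the form $e^{i\sigma_kt}\chi_k(t)$, where $\|\chi_k\|_{L^\infty}+h^{-1}\|\chi_k'\|_{L^\infty}$ has sum $O(\delta)$ against the weights defining $O_*$. By (4.16) with zero spatial frequency, this quantity bounds multiplication by $\chi_k$ on $Y'_{l+k}$. Furthermore,
$$\frac{|\theta-\sigma_l|^2}{W_l(\theta)\,W_{l+k}(\theta+\sigma_k)}\leqslant\frac1{(|\theta+\sigma_l|+h)(|\theta+\sigma_l+2\sigma_k|+h)}\leqslant\frac1{h|\sigma_k|}.$$
So $e^{i\sigma_kt}(\partial_t-i\sigma_l)$ maps $Y_l$ to $Y'_{l+k}$ with norm at most $(h|\sigma_k|)^{-1/2}$. The main part of $\Gamma^+\partial_-$ is therefore small. The same holds for $\Gamma^-\partial_+$.

By (4.15), the $O_*(\delta^2)$ remainders have blocks of norm at most $(\delta^2/h)(n_l/n_{l+k})^{1/2}a_k$, with $a_k$ summable as above. This proves the required bound for all blocks of $\mathcal P-\Box$ with $n_l\leqslant n_{l+k}$.

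For the other blocks we use the formal adjoint
$$\mathcal P^*=\mathcal P+\Omega,\qquad\Omega=F^{\mathrm T}\Box F-(\Box F)^{\mathrm T}F .$$
The entries of $\Omega$ are, up to sign, components of
$$\operatorname{curl}(F^{\mathrm T}\Box\bar\eta)=\operatorname{curl}\big(\Box\bar\psi+(\nabla\bar\eta)^{\mathrm T}\Box\bar\eta\big),$$
where we used that $\phi^0$ is a gradient. Thus $\Omega=O_*(h\delta)$ has mean zero, and it is small by step (2). If $n_l>n_{l+k}$, the block $l\to l+k$ of $\mathcal P-\Box$ is the adjoint of the block $l+k\to l$ of $\mathcal P-\Box+\Omega$. We have already bounded that block.

(4) *Inversion.* We have
$$
\begin{aligned}
\mathcal L^\lambda-\mathcal L_0^\lambda={}&(\mathcal P-\Box)+(F^{\mathrm T}F-I)(2\lambda\partial_t+\lambda^2)+\lambda(\Gamma^++\Gamma^-)\\
&+\varepsilon\sum_{|\alpha|\leqslant2}c_\alpha\partial_y^\alpha(\partial_t+\lambda),
\end{aligned}
$$
where the $c_\alpha$ are analytic coefficients as in step (2). Since $\lambda\leqslant h$, the first three terms are small from $Y$ to $Y'$. By (4.14), $D^{-1}$ maps $Y_l'$ to $Y_l$, and $\varepsilon l^\alpha\Theta/D$ is bounded. Hence
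$$\mathcal S=\Pi(\mathcal L^\lambda-\mathcal L^\lambda_0)(\mathcal L^\lambda_0)^{-1}\Pi$$
is small on $Y'$.

For $G=\Pi G$, let $\|G\|$ be the norm in $L^2(\mathbb R;H^{s-1})$, and let $\|G\|_{Y'}^2=\sum_l|l|^{2s-2}\|\hat G(l)\|_{Y_l'}^2$. Since $|l+k|/|l|\leqslant1+|k|/K$ for $|l|>N_1$, Young's inequality gives
$$\|\mathcal SG\|_{Y'}\lesssim K^{-1}\|G\|_{Y'} .$$
We also have
$$\|\mathcal SG\|\lesssim\delta\big(\|G\|+\varepsilon^{-2}\|G\|_{Y'}\big).$$
Indeed, all coefficients are $O_*(\delta)$, the symbols $(\Theta^2+\sigma_l^2)/D$ and $\kappa\Theta/D$ are bounded, and $(|\Theta|+|l|)/|D|\lesssim\varepsilon^{-2}W_l^{-1/2}$.

For large $m$, the operator $\mathcal S$ thus has norm at most $1/2$ for the norm $\|G\|+\varepsilon^{-2}\|G\|_{Y'}$. Since $\|G\|_{Y'}\leqslant h^{-1}\|G\|$, the Neumann series gives
$$\|(1+\mathcal S)^{-1}G\|\lesssim\varepsilon^{-3}\|G\|.\tag{4.17}$$
The multiplier $1/D$ is the forward solution operator, because the roots of $D$ lie in $\operatorname{Re}\Theta<0$. So $\mathcal S$ and $(1+\mathcal S)^{-1}$ are causal: their output before any time depends only on the input before that time.

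Assume first that $w(0)=w_t(0)=0$, and let $G=\mathbf 1_{[0,T]}e^{-\lambda t}\mathcal L_0w$. For $t<T$,
$$(1+\mathcal S)G=\mathbf 1_{[0,T]}e^{-\lambda t}\Pi\mathcal Lw .$$
By causality and (4.17), $\|G\|\lesssim\varepsilon^{-3}\|\Pi\mathcal Lw\|_{L^2(0,T;H^{s-1})}$. Since $\lambda T\leqslant1$, (4.14) bounds the $L^2_t$ norms in $[\![w]\!]$ by $C\varepsilon^{-3}\|G\|$. The suprema follow by integrating the time derivatives of $\|w\|_{s+1}^2$ and $\|w_t\|_s^2$.

In general we subtract $w_1=w(0)+\int_0^te^{t'\Delta}w_t(0)\,dt'$. It satisfies $[\![w_1]\!]\lesssim\varepsilon^{-1}(\|w(0)\|_{s+1}+\|w_t(0)\|_s)$, and (4.13) completes the proof. $\square$

### 4.4. High-frequency estimates

**Proposition 4.2.** *Under (4.4), $[\![\xi]\!]\lesssim\varepsilon^{-8}$.*

*Proof.* We work on $[0,T]$ and put $w=F^{-1}\xi$. The matrices $F^{\pm1}$ and their first two time derivatives are $O_*(1)$. Hence $[\![w]\!]\approx[\![\xi]\!]$, and $\|w(0)\|_{s+1}+\|w_t(0)\|_s\lesssim1$. We use three observations.

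(a) By (4.5) and (4.9), $|(\xi,\xi_t,\xi_{tt})|_5\lesssim K^{5-s/4}$ is negligible.

(b) If $c=O_*(1)$, then $\|\Pi_{>N_1}c\|_{K,s+2}\lesssim1$. This holds because $N_1/K\geqslant N^{1/2}$ and $n$ is arbitrary in the definition of $O_*$.

(c) If $c=O_*(1)$ and $\|c\|_{L^\infty}$ is negligible, then $c=O_*(\varrho)$. To see this, take the geometric mean of the two bounds on $\hat c(k)$.

(1) *Low modes of $w$.* The weight $\min\{K+|l|,N_1\}^s$ changes by at most a factor $(1+|k|/K)^s$ under $l\mapsto l+k$. It is comparable to $\mu$ on the spectrum of $\xi$. Thus
$$[\![\Pi_{\leqslant N_1}w]\!]\lesssim N\lambda^{-1/2}\sup_{[0,T]}\|(\eta,\eta_t,\eta_{tt})\|_{\mu,0}\lesssim\varepsilon^{-1}.\tag{4.18}$$
Here the supremum is $O(1)$ by (4.3), (4.4), (4.6) and (4.8).

(2) *The gradient part.* Let $J=\det F$. Expanding $\det(F+\nabla\xi)=1$ and using Piola's identity, we get
$$\operatorname{div}w=(1-J)+\operatorname{div}((1-J)w)+\mathcal R_1 .$$
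The remainder $\mathcal R_1$ is a sum of quadratic and cubic monomials in $\nabla\xi$, with coefficients polynomial in $F$. By (a) and (c), $1-J$ and its first two time derivatives are $O_*(\varrho)$. We apply (b) to the first term. To $\mathcal R_1$ we apply (a) and the product estimate
$$\|\varphi_1\varphi_2\|_{K,n}\lesssim|\varphi_1|_0\|\varphi_2\|_{K,n}+|\varphi_2|_0\|\varphi_1\|_{K,n}.$$
This gives
$$[\![Q\Pi_{>N_1}w]\!]\lesssim1+\varrho[\![\xi]\!].\tag{4.19}$$

(3) *The solenoidal part.* For any displacement with small gradient, define
$$\mathcal M(\eta)=(I+\nabla\eta)^{\mathrm T}(\Box\eta-\varepsilon\Delta_{\mathcal A}\eta_t),\qquad\mathcal A=(I+\nabla\eta)^{-\mathrm T}.$$
For our solution, $\mathcal M(\eta)=-\nabla q$. Put $\bar{\mathcal M}=\mathcal M(\bar\eta)$, so that $\bar{\mathcal M}=O_*(1)$. Since $\operatorname{curl}\mathcal M(\eta)=0$, (a) and (c) give $\operatorname{curl}\bar{\mathcal M}=O_*(\varrho)$.

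The derivative of $\mathcal M$ satisfies
$$\mathcal M'(\bar\eta)(Fw)=\mathcal Lw+\nabla(w\cdot\bar{\mathcal M})+(\operatorname{curl}\bar{\mathcal M})\times w.\tag{4.20}$$
To check this, note that $Fw$ is the derivative of $(\mathrm{id}+\bar\eta)\circ(\mathrm{id}+ew)$ at $e=0$. Along this variation, the derivative of $\Box\bar\eta$ is
$$\Box(Fw)=\big[\Box(Fw)-(\Box F)w\big]+w\cdot\nabla\Box\bar\eta .$$
Since $\Delta_{\bar{\mathcal A}}$ is the pull-back of the Laplacian, the derivative of $\Delta_{\bar{\mathcal A}}\bar\eta_t$ is
$$\Delta_{\bar{\mathcal A}}(Fw_t)+w\cdot\nabla\Delta_{\bar{\mathcal A}}\bar\eta_t .$$
Adding the variation of $F^{\mathrm T}$, we obtain $\mathcal Lw+w\cdot\nabla\bar{\mathcal M}+\bar{\mathcal M}_i\nabla w_i$, which is (4.20).

Write $\mathcal M(\eta)=\bar{\mathcal M}+\mathcal M'(\bar\eta)\xi+\mathcal R_2$. The remainder is at least quadratic in $(\nabla\xi,\nabla^2\xi,\nabla\xi_t,\nabla^2\xi_t,\xi_{tt})$. Expanding $(F+\nabla\xi)^{-1}$ in a Neumann series, and using (a) and the product estimate, we get $\|\mathcal R_2\|_{L^2(0,T;H^{s-1})}\lesssim\varrho[\![\xi]\!]$. Since $\Pi$ annihilates gradients, (4.20) and (b) give
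$$\|\Pi\mathcal Lw\|_{L^2(0,T;H^{s-1})}\lesssim1+\varrho[\![\xi]\!].$$

Now $w-\Pi w=\Pi_{\leqslant N_1}w+Q\Pi_{>N_1}w$. By (4.13), (4.18) and (4.19),
$$\|\Pi\mathcal L\Pi w\|_{L^2(0,T;H^{s-1})}\lesssim\varepsilon^{-1}+\varrho[\![\xi]\!].$$
Applying Lemma 4.3 to $\Pi w$, we conclude that $[\![\xi]\!]\lesssim\varepsilon^{-8}+\varepsilon^{-7}\varrho[\![\xi]\!]$. The factor $\varepsilon^{-7}\varrho$ is negligible, so the last term can be absorbed. $\square$

### 4.5. Completion of the proof

By Lemma 4.1 and (2.5), $U_0(0)\lesssim\varepsilon\|Z^0\|_S\leqslant\delta/K$, and (4.4) holds for small $T$. For large $m$, Propositions 4.1 and 4.2 improve both bounds in (4.4) by a factor $1/2$. By (4.2) and (4.5), the Lipschitz norm of $Z$ stays bounded while (4.4) holds. A continuity argument shows that the solution exists, and satisfies (4.4), up to $T=1/\lambda$. This corresponds to the time $K$ in (2.1).

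Let $r'\geqslant(2\tau+3)r$ be an integer. We may assume $r'\leqslant s/4$. By (4.5), composition with $\zeta^{-1}$ is bounded on $H^{r'}$. In the original variables, (4.2) and Proposition 4.1 therefore give
$$\|Z(t)\|_{r'}\lesssim\|Z^0\|_Se^{-t/8}+m^{-2r}\qquad\text{for }0\leqslant t\leqslant K .$$
Since $K\leqslant m$, this proves (2.6) on $[0,K]$.

As $K$ is a positive power of $m$, we also have $\|Z(K)\|_{r'}\lesssim m^{-2r}$. Theorem 2.1, applied in $H^{r'}$ from time $K$, continues the solution globally. It also gives
$$\|Z(t)\|_r\lesssim m^{-2r}(1+t-K)^{-r}\lesssim m^{-r}(1+t)^{-r}\qquad\text{for }t\geqslant K .$$
Uniqueness and persistence of the $H^S$ regularity follow from the local theory. This proves Theorem 2.2. $\square$
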